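\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{sotp}{Strategy of our proof}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
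\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Vhs}{\mathrm{Vert}^{\mathrm{hs}}}
\newcommand{\Vns}{\mathrm{Vert}^{\mathrm{ns}}}
\newcommand{\Ehs}{\mathrm{Edge}^{\mathrm{hs}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\si}{\mathrm{ss}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\trd}{Trd}
\DeclareMathOperator{\nrd}{Nrd}
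\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}

\title[A short proof for the supersingular locus]{A short proof of the structure theorem for supersingular loci of quaternionic unitary Shimura varieties of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oki and Wang determined the supersingular locus of the Shimura variety for a quaternionic unitary similitude group of degree $2$ at a ramified odd prime. The reduced scheme of the associated Rapoport--Zink space is a union of Fermat surfaces, glued along the Bruhat--Tits building of $\PGSp_4(\Qp)$. We give a short proof of the local and global theorems in Oki's form, including the reducedness of the cycles that define the strata. The stratification comes from the nilpotence of the composite of two semilinear maps of rank one. The scheme structure of the strata is read off from the Hodge filtration to first order.
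\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Shimura variety of PEL type with parahoric level at a prime $p$ has an integral model which classifies abelian varieties with extra structure \cite{rz}. The supersingular ones form a closed subset of the geometric special fiber, the supersingular locus. It is uniformized by a Rapoport--Zink space. In favorable cases the reduced scheme of that space is a union of Deligne--Lusztig varieties, arranged according to a Bruhat--Tits building. The following cases are relevant here.
\begin{itemize}
\item For $\GU_{1,n-1}$ at an inert prime, such a description is due to Vollaard and Wedhorn \cite{vol}, \cite{vw}. For $\GU_{2,2}$ it is due to Howard and Pappas \cite{hp}.
\item For the quaternionic unitary group of degree $2$ at a ramified prime, it was found independently by Oki \cite{oki} and Wang \cite{wan}. Oki embeds the Rapoport--Zink space into the one for $\GU_{2,2}$ and applies \cite{hp} through an exceptional isomorphism. Wang works directly with lattices, on the pattern of \cite{vol} and \cite{vw}.
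\item The quaternionic case also belongs to two general theories. One is the group-theoretic study of G\"ortz and He \cite{gh}, which does not see inseparable phenomena. The other concerns spinor similitude groups, and is due to Oki \cite{oki2} and to He and Zhou \cite{hz}.
\end{itemize}

The purpose of this paper is a simpler proof of the local and global main theorems of \cite{oki}, namely Theorems 1.1--1.4 there. No result of the papers just listed is used in it. We do not treat the application to intersection numbers given in \cite[\S 8]{oki}.

\emph{The prime $p$ is always odd.} We put $k=\overline{\mathbb F}_p$ and $W=W(k)$, and write $\sigma$ for the Frobenius.

\subsection{Main theorem: local results}\label{local}

Let $O_D=\Zp[\varepsilon,\Pi]$ be the maximal order of the quaternion division algebra $D$ over $\Qp$. Here $\varepsilon^2\in\Zp^\times$ is a non-square, $\Pi^2=p$ and $\Pi\varepsilon=-\varepsilon\Pi$. Let $*$ be the involution with $\varepsilon^*=-\varepsilon$ and $\Pi^*=\Pi$. The letter $G$ stands for $\GU_2(D)$.

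Let $S$ be a $W$-scheme on which $p$ is locally nilpotent. A \emph{$p$-divisible group with $G$-structure} over $S$ consists of a $p$-divisible group $X$ of dimension $4$, an action $\iota$ of $O_D$, and a principal polarization $\lambda$ inducing $*$ on $O_D$, subject to
\begin{equation}\label{kott}
\det(t-\iota(d)\mid\Lie X)=(t^2-\trd(d)t+\nrd(d))^2\qquad(d\in O_D).
\end{equation}
Choose such a triple $(\X_0,\iota_0,\lambda_0)$ over $k$, isoclinic of slope $1/2$. The Rapoport--Zink space $\M_G$ classifies triples together with an $O_D$-linear quasi-isogeny $\rho\colon X\to\X_0$ modulo $p$ satisfying $\rho^\vee\lambda_0\rho=c(\rho)\lambda$, with $c(\rho)\in\Qp^\times$ locally on $S$. Two quadruples are identified when $\rho_2^{-1}\rho_1$ lifts to an isomorphism. By \cite[Theorem 3.25]{rz}, $\M_G$ is a formal scheme, locally formally of finite type over $W$. It is the disjoint union of the loci $\M_G^{(i)}$ on which $\ord_pc(\rho)=i$, and these are isomorphic to one another.

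In the Bruhat--Tits building $\B$ of $\PGSp_4(\Qp)$, consider the sets $\Vhs$ of hyperspecial vertices, $\Ehs$ of edges with two hyperspecial ends, and $\Vns$ of non-special vertices. Let $\VE$ be their union, and put $d(x)=2,1,0$ on the three sets respectively. We order $\VE$ as follows. An edge is smaller than its two ends. A non-special vertex is smaller than the hyperspecial vertices adjacent to it, and than the edges with which it spans a triangle.

Definition \ref{cycle} attaches to each $x\in\VE$ a closed formal subscheme $\M_{G,x}$ of $\M_G$, the same one as in \cite{oki}. Put
\[
\M_{G,x}^{(0)}=\M_{G,x}\cap\M_G^{(0)},\qquad
\BT_{G,x}^{(0)}=\M_{G,x}^{(0)}\setminus\bigcup_{y<x}\M_{G,y}^{(0)}.
\]

\begin{thm}\label{T1}
\begin{enumerate}
\item The inclusion $\M_{G,y}\subset\M_{G,x}$ holds exactly when $y\le x$.
\item The formal scheme $\M_{G,x}^{(0)}$ is a smooth, projective and irreducible $k$-scheme of dimension $d(x)$. For $d(x)=0,1,2$ it is isomorphic, respectively, to $\spec k$, to $\P^1_k$, and to the Fermat surface
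\[
z_0^{p+1}+z_1^{p+1}+z_2^{p+1}+z_3^{p+1}=0\quad\text{in }\P^3_k.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
\begin{enumerate}
\item There is a stratification $\M_G^{(0),\red}=\coprod_{x\in\VE}\BT_{G,x}^{(0)}$ by locally closed subschemes, and $\BT_{G,x}^{(0)}$ has closure $\M_{G,x}^{(0)}=\coprod_{y\le x}\BT_{G,y}^{(0)}$. The scheme $\M_G^{(0),\red}$ is connected and purely $2$-dimensional. Its irreducible components are the $\M_{G,x}^{(0)}$ with $x\in\Vhs$.
\item The stratum $\BT_{G,x}^{(0)}$ is isomorphic to the Deligne--Lusztig variety of a Coxeter element for $\GSp_{2d(x)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
The formal scheme $\M_G$ is regular and flat over $W$. The locus where $\M_G^{(0)}$ fails to be formally smooth over $W$ is $\coprod_{x\in\Vns}\BT_{G,x}^{(0)}$.
\end{thm}

\subsection{Main theorem: global results}\label{global}

Let $\bD$ be an indefinite quaternion algebra over $\Q$ ramified at $p$. As in \cite[\S 7.1]{oki}, present it as $\Q[\varepsilon,\Delta]$ with
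\[
\Delta\varepsilon=-\varepsilon\Delta,\qquad \varepsilon^2=e<0,\qquad\Delta^2=\delta>0,\qquad\ord_pe=0,\qquad\ord_p\delta=1.
\]
The involution with $\varepsilon^*=-\varepsilon$ and $\Delta^*=\Delta$ is positive, and $(\bD\otimes\Qp,*)\cong(D,*)$. Let $O_{\bD}$ be a $*$-stable order, maximal at $p$. Equip the left module $\bV=\bD^2$ with the alternating form
\[
\langle a,b\rangle=\trd\bigl(\Delta^{-1}(a_1^*b_2-a_2^*b_1)\bigr),
\]
for which $O_{\bD}^2$ is self-dual at $p$. Let $\bG$ be the group of $\bD$-linear similitudes. Take $K=K^pK_p$, where $K_p$ is the stabilizer of $O_{\bD}^2\otimes\Zp$, and $K^p\subset\bG(\A_f^p)$ is an open subgroup of the principal congruence subgroup of some level $m\ge3$ prime to $p$.

These data define a quasi-projective $W$-scheme $\sS_{K,W}$ with smooth generic fiber \cite[Definition 6.9]{rz}. It classifies abelian fourfolds up to prime-to-$p$ isogeny, with an $O_{\bD}$-action satisfying \eqref{kott}, a compatible polarization of degree prime to $p$, and a $K^p$-level structure. Let $\sS_K^{\si}$ be the reduced supersingular locus of its special fiber. Put
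\[
\nu=(p+1)(p^2+1).
\]

\begin{thm}\label{T4}
\begin{enumerate}
\item The scheme $\sS_{K,W}$ is regular, and flat of relative dimension $3$ over $W$. Its non-smooth locus is a finite subset of $\sS_K^{\si}(k)$.
\item The scheme $\sS_K^{\si}$ is non-empty and purely $2$-dimensional. Its irreducible components are projective and birational to the Fermat surface.
\item Let $Z$ be an irreducible component. It meets any other one in a finite union of rational curves and points. The intersection has dimension $1$ for at most $\nu$ components, has dimension $0$ for at most $p\nu$ components, and is empty for the rest.
\item At most $2(p+1)$ components pass through a given non-smooth point of $\sS_{K,W}$.
\item At most $\nu$ non-smooth points of $\sS_{K,W}$ lie on a given component.
\item If $K^p$ is small enough, every component is isomorphic to the Fermat surface, the non-empty reduced intersections in \textup{(iii)} are projective lines or single points, and both bounds in \textup{(iii)} are attained.
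\end{enumerate}
\end{thm}

\begin{rem}
Assertion (iii) differs in two respects from the wording of \cite[Theorem 1.4]{oki} in the arXiv version. The second bound is printed there as $\nu$. The value $p\nu$ is the one stated in \cite[\S 7.3]{oki}, and (vi) shows that it cannot be lowered. Also, each non-empty intersection is described there as a single curve or a single point. This holds for small $K^p$ by (vi), but not for every $K^p$; see Remark \ref{large}.
\end{rem}

\begin{sotp}
The closest earlier proof is Wang's, and we start as he does. The lattice description of $\M_G^{(0)}(k)$, the statement that every such lattice is incident with a vertex of $\B$, and the surface of Section \ref{surface} with its strata all appear in \cite{wan}. The surface goes back to \cite[2.4]{dl}. The simplification lies in the following three steps.
\begin{enumerate}
\item \emph{Finding a vertex} (Proposition \ref{key}). This is the ``crucial lemma'', whose proof in \cite{wan} is modeled on \cite[Lemma 2.1]{vol}. We observe that Frobenius induces two maps of rank one, in opposite directions, between two planes. Their composite is nilpotent, so one map kills the image of the other, and this is the lemma. The reasoning recalls Drinfeld's critical indices \cite{dri}.
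\item \emph{Identifying a component} (Proposition \ref{iso}). The kernel of one map of Lie algebras defines a morphism to $\P^3$. This kernel determines the Hodge filtration, so the morphism is a closed immersion. Points over imperfect fields, displays and Zariski's main theorem are not needed. The idea of testing such a morphism on tangent spaces is taken from \cite{ltxzz}, \cite{fhi} and \cite{hz}. For the present surfaces, the relation of the Hodge filtration to the tangent bundle is also recorded in \cite{wan2}.
\item \emph{Reducedness} (Proposition \ref{reduced}). To first order, $\M_{G,x}^{(0)}$ satisfies linear equations in Pl\"ucker coordinates, which bound its embedding dimension by $d(x)$. This single count replaces \cite[Appendix B]{oki} and the arguments of \cite{lz} invoked there. First-order proofs of reducedness originate in \cite{rtz} and \cite{lz}; compare also the local models of strata in \cite{hls}.
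\end{enumerate}
The space for $\GU_{2,2}$, Clifford algebras and orthogonal Deligne--Lusztig varieties do not occur. The local model is known \cite{yu}, \cite{wan}, \cite{oki}, and we recompute it in a few lines. The passage to the Shimura variety is the usual one.
\end{sotp}

\begin{oftp}
Section \ref{s2} sets up the lattices and states the general facts that we quote. Section \ref{s3} determines the singularities. Section \ref{s4} constructs the stratification on points. Section \ref{s5} determines the scheme structure and proves Theorems \ref{T1}--\ref{T3}. Section \ref{s6} proves Theorem \ref{T4}.
\end{oftp}

\subsection{Notation}
\begin{itemize}
\item \textbf{Lattices.} For a $W$-lattice $L$ in a symplectic space over $W[1/p]$, its dual is $L^\vee$. We call $L$ a \emph{vertex lattice of type $r$} if $pL^\vee\subset L\subset L^\vee$ and $L^\vee/L$ has length $r$. The module of $W$-valued alternating forms on $L$ is $\Alt(L)$.
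\item \textbf{Projective spaces.} $\P(E)$ is the space of lines in $E$.
\end{itemize}

\section{Rapoport--Zink space for $\GU_2(D)$}\label{s2}

In this section we translate the moduli problem into linear algebra, following \cite[1.42]{rz} and \cite[\S 2]{wan}.

\subsection{Dieudonn\'e modules}\label{dieu}

Let $(X,\iota,\lambda)$ be any $p$-divisible group with $G$-structure over $k$, and $(M,\sF,\sV)$ its covariant Dieudonn\'e module, so that $\Lie X=M/\sV M$. The polarization gives a perfect alternating form $\psi$ on $M$ with
\[
\psi(da,b)=\psi(a,d^*b),\qquad\psi(\sF a,\sF b)=p\,\sigma(\psi(a,b)).
\]
Fix a square root of $\varepsilon^2$ in $W$, and decompose $M=M_0\oplus M_1$ into the eigenspaces of $\varepsilon$. They are totally isotropic, and each of $\Pi,\sF,\sV$ maps one into the other. On the $4$-dimensional space $N=M_0[1/p]$ put
\[
(a,b)=\psi(a,\Pi b),\qquad\tau=\Pi^{-1}\sF=\Pi\sV^{-1}.
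\]
Then $(\,,\,)$ is a symplectic form, and $\tau$ is a $\sigma$-linear bijection with $(\tau a,\tau b)=\sigma((a,b))$. Hence $\tau$ commutes with taking duals. It also preserves the volume of a lattice, which is measured by the valuation of a Gram determinant.

The $\varepsilon$-stable lattices in $M[1/p]$ that are self-dual for $\psi$ are those of the form $M(A)=A\oplus\Pi A^\vee$, with $A$ a lattice in $N$. We have
\begin{equation}\label{hodge}
\sV M(A)=p\tau^{-1}A^\vee\oplus\Pi\tau^{-1}A.
\end{equation}

\begin{dfn}
A lattice $A\subset N$ is \emph{admissible} if it is a vertex lattice of type $2$ and $pA^\vee\subset\tau A\subset A^\vee$.
\end{dfn}

\begin{lem}\label{adm}
The lattice $M(A)$ is stable under $O_D$, $\sF$, $\sV$ and satisfies \eqref{kott} if and only if $A$ is admissible.
\end{lem}

\begin{proof}
Stability under $\Pi$ means $pA^\vee\subset A\subset A^\vee$. By \eqref{hodge} and duality, stability under $\sV$ means $pA^\vee\subset\tau A\subset A^\vee$. For a self-dual lattice this is equivalent to stability under $\sF$. Assume these conditions. The ideal $\Pi O_D$ acts nilpotently on $M(A)/\sV M(A)$, so \eqref{kott} says that both eigenspaces $A/p\tau^{-1}A^\vee$ and $A^\vee/\tau^{-1}A$ have length $2$. As $\tau$ preserves volumes, their lengths are those of $A/pA^\vee$ and $A^\vee/A$.
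\end{proof}

\subsection{The group $J$ and its building}\label{bldg}

From now on, except in Section \ref{s3}, $N$ is the space attached to $\X_0$. By Dieudonn\'e theory and Lemma \ref{adm},
\[
\M_G^{(0)}(k)=\{\text{admissible lattices in }N\}.
\]
Since $\X_0$ has slope $1/2$, the operator $\tau$ has slope $0$. Thus $V=N^{\tau=1}$ is a $4$-dimensional symplectic space over $\Qp$ which spans $N$. We identify $\Zp$-lattices in $V$ with $\tau$-stable $W$-lattices in $N$.

An element $f\in\End(V)$ defines an $O_D$-linear quasi-endomorphism $a+\Pi b\mapsto fa+\Pi fb$ of $\X_0$. In particular $J=\GSp(V)\cong\GSp_4(\Qp)$ acts on $\M_G$ by changing $\rho$. Let $J^0\subset J$ be the subgroup where the similitude factor is a unit, and fix $h\in J$ with similitude factor $p$.

We use the standard model of $\B$ \cite[20.1]{gar}. Its vertices are the $\tau$-stable vertex lattices, and its simplices are the chains of such lattices. Types $0$ and $4$ are hyperspecial, and type $2$ is non-special. The group $J^0$ acts in the obvious way, with compact stabilizers. The element $h$ acts by $T\mapsto hT^\vee$, which reverses inclusions and exchanges the types $0$ and $4$.

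For $x\in\VE$ put $H(x)=\{T\in\Vhs\mid T\ge x\}$. If $x$ is a lattice $L$ of type $2$, then $H(x)$ consists of $p+1$ lattices of type $0$ and $p+1$ of type $4$. They correspond to the $\Fp$-rational lines in $L^\vee/L$ and in $L/pL^\vee$, and $L$ is the intersection of any two of those of type $0$. Inspecting the three kinds of $x$, we get
\begin{equation}\label{order}
y\le x\iff H(x)\subset H(y).
\end{equation}

\subsection{General facts}

For a $p$-divisible group $X$ over $S$, let $\cD(X)$ be the value on $S$ of its covariant Dieudonn\'e crystal, and $\cF=\Ker(\cD(X)\to\Lie X)$ the Hodge filtration. If $X$ has a $G$-structure, then $\cF=\cF_0\oplus\cF_1$, and the two summands have rank $2$ and are annihilators of each other. The local theorems rest on the following facts.

\begin{itemize}
\item[(F1)] \cite[Proposition 2.9 and 2.22]{rz}. The locus where a quasi-isogeny is an isogeny is a closed subscheme of the base. For each $r$, the locus in $\M_G^{\red}$ where $p^r\rho$ and $p^r\rho^{-1}$ are isogenies is projective over $k$.
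\item[(F2)] \cite[Chapter V, Theorem 1.6]{mes}. Let $R$ be an artinian local $W$-algebra with residue field $k$ and $\fm_R^2=0$. For a deformation $\widetilde X$ to $R$ of a $p$-divisible group with Dieudonn\'e module $M$, there is an identification $\cD(\widetilde X)=M\otimes_WR$, compatible with homomorphisms and base change. The deformation is determined by $\cF\subset M\otimes_WR$. (We give $\fm_R$ the trivial divided powers. They are compatible with those on $pW$ because $p$ is odd.)
\item[(F3)] \cite[Proposition 3.33]{rz}. Let $(X,\iota,\lambda)$ and $M$ be as in Section \ref{dieu}. Let $M^{\loc}$ be the $W$-scheme of $O_D$-stable Lagrangian subbundles of $M$ whose quotient satisfies \eqref{kott}. The universal deformation ring of $(X,\iota,\lambda)$ is isomorphic to the complete local ring of $M^{\loc}$ at the point $\sV M/pM$.
\end{itemize}
By rigidity of quasi-isogenies, the rings in (F3) include the complete local rings of $\M_G$ at its $k$-points. For the same reason, (F2) shows that a deformation to $R$ of a $k$-point of $\M_G$ is determined by $\cF_0$, and equally by $\cF_1$.

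\section{Local model and singularities}\label{s3}

In this section $(X,\iota,\lambda)$ is any $p$-divisible group with $G$-structure over $k$, with Dieudonn\'e module $M=M(A)$.

\begin{thm}\label{sing}
The universal deformation ring of $(X,\iota,\lambda)$ is isomorphic to $W[[t_1,t_2,t_3]]$ if $\tau A\ne A$, and to $W[[t_1,t_2,t_3,t_4]]/(t_1t_2-t_3t_4+p)$ if $\tau A=A$.
\end{thm}

\begin{proof}
Let $Q\supset M^{\loc}$ be the scheme obtained by weakening \eqref{kott} to the condition that $\cF_0$ has rank $2$. A point of $Q$ over $R$ is a rank $2$ subbundle $\cF_0\subset A\otimes R$, with annihilator $\cF_0^\perp\subset A^\vee\otimes R$, such that $\cF=\cF_0\oplus\Pi\cF_0^\perp$ is $\Pi$-stable. Stability means $\psi(\cF,\Pi\cF)=0$. Equivalently, $(\,,\,)$ vanishes on $\cF_0$, and the integral form $p(\,,\,)$ of $A^\vee$ vanishes on $\cF_0^\perp$.

Choose a basis $a_1,\dots,a_4$ of $A$ with $(a_1,a_2)=p$, $(a_3,a_4)=1$, and $(a_i,a_j)=0$ for the other pairs $i<j$. On the dual basis of $A^\vee$, the corresponding values of $p(\,,\,)$ are $1$ and $p$. Let $z_{ij}$ be the Pl\"ucker coordinates of $\cF_0$. The coordinates of $\cF_0^\perp$ with indices $12$ and $34$ are $z_{34}$ and $z_{12}$. So both conditions read $pz_{12}+z_{34}=0$. Substituting in the Pl\"ucker relation gives
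\[
Q=\{pz_{12}^2+z_{13}z_{24}-z_{14}z_{23}=0\}\subset\P^4_W.
\]
This scheme is flat over $W$. Condition \eqref{kott} holds on its generic fiber, over which $D$ is a matrix algebra. Hence it holds on $Q$, and $M^{\loc}=Q$.

The quadric $Q$ is smooth over $W$ except at the $k$-point where only $z_{12}$ is non-zero. There its complete local ring is the second ring in the statement. This point is $\cF_0=\langle a_1,a_2\rangle=pA^\vee/pA$. By \eqref{hodge}, the point defined by $X$ is $\cF_0=p\tau^{-1}A^\vee/pA$. The two coincide exactly when $\tau A=A$. Now apply (F3).
\end{proof}

\section{Bruhat--Tits stratification}\label{s4}

In this section we define the cycles $\M_{G,x}$, and find which of them contain a given point.

\subsection{The cycles and their points}

For $T\in\Vhs$ let $E_T$ be the $\Zp$-module of self-adjoint $f\in\End(V)$ with $fT\subset T$. For $x\in\VE$ put $E_x=\sum_{T\in H(x)}E_T$.

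\begin{dfn}\label{cycle}
Let $\M_{G,x}\subset\M_G$ be the locus where $\rho^{-1}\circ\iota_0(\Pi)f\circ\rho$ lifts to an endomorphism of $X$ for every $f\in E_x$.
\end{dfn}

A quasi-endomorphism of $\X_0$ becomes a quasi-isogeny after adding a suitable integer, so $\M_{G,x}$ is a closed formal subscheme by (F1). By construction $\M_{G,x}=\bigcap_{T\in H(x)}\M_{G,T}$.

\begin{rem}
In \cite[\S\S 5.3--5.4]{oki} the lattice of quasi-endomorphisms attached to $x$ is, in our notation, $\iota_0(\varepsilon\Pi)E_x^0$, where $E_x^0$ is the trace zero part of $E_x$. It defines the same cycle, because $E_x=\Zp\oplus E_x^0$, $\Pi\in O_D$ and $\varepsilon\in O_D^\times$.
\end{rem}

\begin{lem}\label{symm}
There is an automorphism of $\M_G^{(0)}$ which acts on $k$-points by $A\mapsto hA^\vee$ and carries $\M_{G,x}^{(0)}$ to $\M_{G,hx}^{(0)}$ for all $x\in\VE$.
\end{lem}

\begin{proof}
Put $\theta(X,\iota,\lambda,\rho)=(X,\iota',\lambda,\iota_0(\Pi)\rho)$, where $\iota'(d)=\iota(\Pi^{-1}d\Pi)$. This automorphism of $\M_G$ multiplies $c(\rho)$ by $p$ and acts on Dieudonn\'e lattices by $M\mapsto\Pi M$. It preserves each $\M_{G,x}$, since $\Pi$ commutes with $\Pi f$. As $E_{hx}=hE_xh^{-1}$, the automorphism $h\theta^{-1}$ has the required properties.
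\end{proof}

Thus, in studying $\M_{G,x}^{(0)}$, we may assume that $x\le T$ for a vertex $T$ of type $0$. For self-adjoint $f$, the form $b_f(a,a')=(a,fa')$ is alternating. If $T$ has type $0$, the forms $b_f$ with $f\in E_T$ span $\Alt(T)$ over $W$.

\begin{lem}\label{points}
Let $T\in\Vhs$. An admissible lattice $A$ belongs to $\M_{G,T}^{(0)}(k)$ if and only if it is \emph{incident} with $T$, that is, $A\subset T$ for $T$ of type $0$, and $T\subset A$ for $T$ of type $4$.
\end{lem}

\begin{proof}
By Lemma \ref{symm} we may assume that $T$ has type $0$. The map $\Pi f$ preserves $M(A)$ if and only if $fA\subset A^\vee$ and $pfA^\vee\subset A$, that is,
\begin{equation}\label{integral}
b_f\in\Alt(A)\quad\text{and}\quad pb_f\in\Alt(A^\vee).
\end{equation}
If $A\subset T$, then $A^\vee=T+Wv$ with $pv\in T$. Since $b_f(v,v)=0$, condition \eqref{integral} holds for all $f\in E_T$.

Conversely, suppose that it does, so that $\Alt(T)\subset\Alt(A)$. Take a basis $e_1,\dots,e_4$ of $T$ such that the $p^{n_i}e_i$ form a basis of $A$, with $n_1\le\dots\le n_4$. Then $n_1+n_2\ge0$. Also $\sum n_i=1$, because $A$ has type $2$. If $n_1<0$, then $n_2,n_3,n_4\ge1$ and $\sum n_i\ge2$. Hence $n_1\ge0$ and $A\subset T$.
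\end{proof}

\subsection{The stratum of a point}

\begin{prop}\label{key}
Let $A$ be admissible with $\tau A\ne A$. Then $A^+=A+\tau A$ and $A^-=A\cap\tau A$ are vertex lattices of types $0$ and $4$, and at least one of them is $\tau$-stable.
\end{prop}

\begin{proof}
By admissibility and duality, both $A$ and $\tau A$ lie between $pA^\vee+p\tau A^\vee$ and $A^\vee\cap\tau A^\vee$. Neither contains the other, as they have the same volume. Therefore
\[
A\subsetneq A^+\subset(A^+)^\vee\subsetneq A^\vee,\qquad
pA^\vee\subsetneq p(A^-)^\vee\subset A^-\subsetneq A.
\]
Each chain has total length $2$, so the middle inclusions are equalities:
\[
A^+=(A^+)^\vee=A^\vee\cap\tau A^\vee,\qquad A^-=p(A^-)^\vee=pA^\vee+p\tau A^\vee.
\]
This gives the types. Now consider the $\sigma$-linear maps between planes
\[
u=\tau\colon A/pA^\vee\to A^\vee/A,\qquad v=p\tau\colon A^\vee/A\to A/pA^\vee,
\]
which are the two components of $\sF$ on $M(A)/\Pi M(A)$. By the formulas above, their images and kernels are the lines
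\begin{align*}
\Ima u&=A^+/A,&\Ker v&=\tau^{-1}A^+/A,\\
\Ima v&=A^-/pA^\vee,&\Ker u&=\tau^{-1}A^-/pA^\vee.
\end{align*}
Suppose that neither $A^+$ nor $A^-$ is $\tau$-stable. Then $u$ maps $\Ima v$ bijectively to $\Ima u$, and $v$ maps $\Ima u$ bijectively to $\Ima v$. So $vu$ is not nilpotent. But $A$ lies in some $\tau$-stable lattice, so $p^n\tau^{2n}A\subset pA^\vee$ for large $n$. This says $(vu)^n=0$, a contradiction.
\end{proof}

\begin{cor}\label{strat}
For each admissible $A$ there is a unique $x(A)\in\VE$ such that, for all $x\in\VE$,
\[
A\in\M_{G,x}^{(0)}(k)\iff x(A)\le x.
\]
Hence $\BT_{G,x}^{(0)}(k)=\{A\mid x(A)=x\}$. Moreover $x(A)\in\Vns$ if and only if $\tau A=A$, and then $x(A)=A$.
\end{cor}

\begin{proof}
Let $H(A)$ be the set of hyperspecial vertices incident with $A$. By Lemma \ref{points}, $A\in\M_{G,x}^{(0)}(k)$ means $H(x)\subset H(A)$. By \eqref{order} it suffices to find $y\in\VE$ with $H(A)=H(y)$. If $\tau A=A$, take $y=A$. Otherwise, a vertex of type $0$ containing $A$ contains $A^+$, and so equals $A^+$. Likewise a vertex of type $4$ inside $A$ equals $A^-$. Thus $H(A)$ is the set of $\tau$-stable members of $\{A^+,A^-\}$. By Proposition \ref{key}, it consists of one vertex or of the two ends of an edge.
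\end{proof}

\section{Deligne--Lusztig varieties and the Bruhat--Tits strata}\label{s5}

In this section we identify the cycles as schemes. Fix a vertex $T$ of type $0$. Then $\Tbar=T/pT$ is a symplectic space over $k$, with an $\Fp$-structure given by $\tau$.

\subsection{A surface in $\P^3$}\label{surface}

Put
\[
Y=\{\ell\in\P(\Tbar)\mid(\ell,\tau\ell)=0\}.
\]
Choose $\eta\in\mathbb F_{p^2}^\times$ with $\eta^p=-\eta$. Then $\eta\cdot(a,\tau b)$ is a non-degenerate hermitian form on the $\mathbb F_{p^2}$-rational vectors of $\Tbar$, so it has an orthonormal basis. In this basis $Y$ is the Fermat surface. In particular $Y$ is smooth and irreducible.

The surface $Y$ contains the $\nu$ points of $\P(\Tbar)(\Fp)$, and the lines $\P(P)$ for the $\Fp$-rational Lagrangian planes $P$. We call them the \emph{special points} and \emph{special lines}. Each special point lies on $p+1$ special lines, and each special line has $p+1$ special points. So there are $\nu$ special lines. Let $Y^\circ\subset Y$ be the complement of their union.

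\begin{lem}\label{cox}
The variety $Y^\circ$ is isomorphic to the Deligne--Lusztig variety of a Coxeter element for $\GSp_4$.
\end{lem}

\begin{proof}
Consider flags $\ell\subset P$ with $P$ Lagrangian. Let $s_1$ and $s_2$ be the simple reflections which correspond to changing $\ell$ and $P$ respectively. A flag and its image under $\tau$ are in relative position $s_1s_2$ exactly when $\ell\ne\tau\ell\subset P$ and $P\ne\tau P$. The projection $(\ell\subset P)\mapsto\ell$ maps the variety of such flags to $Y^\circ$, and the morphism $\ell\mapsto(\ell\subset\ell+\tau\ell)$ is its inverse.
\end{proof}

\subsection{The reduced cycles}

\begin{prop}\label{iso}
There is an isomorphism $\M_{G,T}^{(0),\red}\cong Y$, given on $k$-points by $A\mapsto\ell(A)=p\tau^{-1}A^\vee/pT$. Under it the schemes $\M_{G,y}^{(0),\red}$ with $y<T$ correspond bijectively to the special lines (for $y\in\Ehs$) and the special points (for $y\in\Vns$).
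\end{prop}

\begin{proof}
Put $S=\M_{G,T}^{(0),\red}$.

\emph{Step 1: points.} The vertex lattices of type $2$ inside $T$ are the sublattices of colength $1$. The map $A\mapsto\ell=\ell(A)$ is a bijection from these to $\P(\Tbar)(k)$, and $\ell^\perp=\tau^{-1}A/pT$. The inclusion $\tau A\subset T\subset A^\vee$ always holds, while $pA^\vee\subset\tau A$ is equivalent to $\ell\subset(\tau\ell)^\perp$. By Lemma \ref{points} we obtain a bijection $S(k)\to Y(k)$.

The $\tau$-stable $A$ correspond to the special points. The vertices $T'\subset T$ of type $4$ correspond to the rational Lagrangian planes $T'/pT$, and $T'\subset A$ is equivalent to $\ell\subset T'/pT$. So the second assertion follows from the first, by Lemma \ref{points} and Corollary \ref{strat}.

\emph{Step 2: the morphism.} The lattice $M_T=pT\oplus\Pi T$ is stable under $O_D$, $\sF$ and $\sV$. It defines a $p$-divisible group $\X_T$ with an $O_D$-action and a quasi-isogeny to $\X_0$. Composing with $\rho^{-1}$, we get an $O_D$-linear quasi-isogeny $\alpha\colon\X_T\times S\to X$ to the universal group. For every $A\in S(k)$ we have
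\[
M_T\subset M(A)\subset p^{-1}M_T.
\]
Since $S$ is reduced, (F1) shows that $\alpha$ is an isogeny and that $S$ is projective.

On the eigenspaces with index $1$, the isogeny $\alpha$ induces a map
\[
\beta\colon\Tbar\otimes_k\O_S\to\cD(X)_1.
\]
Its fiber at $A$ is the natural map $T/pT\to A^\vee/pA^\vee$. By \eqref{hodge}, the fiber of $\cF_1$ is $\tau^{-1}A/pA^\vee$. As $\tau^{-1}A$ has colength $1$ in $T$, the composite
\[
\Tbar\otimes_k\O_S\to\cD(X)_1/\cF_1=(\Lie X)_1
\]
has rank $1$ at every $k$-point. Because $S$ is reduced, its kernel $\cH$ is a subbundle of rank $3$, with fiber $\tau^{-1}A/pT$ at $A$. The line bundle $\cH^\perp$ defines a morphism $\varphi\colon S\to\P(\Tbar)$ with $\varphi(A)=\ell(A)$. Moreover
\begin{equation}\label{onto}
\beta\colon\cH\to\cF_1\quad\text{is surjective,}
\end{equation}
since this is true on the fibers.

\emph{Step 3: tangent vectors.} Take a tangent vector $\spec k[t]/(t^2)\to S$ killed by $d\varphi$, and pull everything back along it. Then $\cH$ is constant, that is, obtained from its fiber by extension of scalars. Under the identification of (F2), the map $\beta$ is constant too. By \eqref{onto}, so is $\cF_1$. Hence the tangent vector is zero, by (F2).

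Thus $\varphi$ is proper, injective on $k$-points and injective on tangent spaces. It is therefore a closed immersion. Its image is reduced and has the same $k$-points as $Y$, so it is $Y$.
\end{proof}

\subsection{Reducedness of the cycles}

\begin{prop}\label{reduced}
For every $x\in\VE$ we have $\M_{G,x}^{(0)}=\M_{G,x}^{(0),\red}$.
\end{prop}

\begin{proof}
By Lemma \ref{symm} we may assume $x\le T$. Let $(\O,\fm)$ be the complete local ring of $\M_{G,x}^{(0)}$ at a $k$-point $A$. By Proposition \ref{iso}, the complete local ring of the reduced scheme is a quotient of $\O$ of dimension $d(x)$. It suffices to prove
\begin{equation}\label{emb}
\dim_k\fm/\fm^2\le d(x).
\end{equation}
Indeed, $\O$ is then regular of dimension $d(x)$. Being a domain, it equals that quotient.

For $y\ge x$ let $\Lambda_y\cong E_y\otimes_{\Zp}W$ be the $W$-span of the forms $b_f$ with $f\in E_y$. By \eqref{integral} it lies in $\Alt(A)$. Put $C_y=\Alt(A)/\Lambda_y$. In a suitable basis of $T$ we have $A=\langle pe_1,e_2,e_3,e_4\rangle$, so
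\[
C_T=\Alt(A)/\Alt(T)\cong k^3.
\]
There is a chain $x<\dots<T$ in $\VE$ with $2-d(x)$ steps. The cycles along it are distinct by Proposition \ref{iso}, so the modules $\Lambda_y$ strictly decrease along it. Hence $C_x$ is a $k$-vector space of dimension at most $d(x)+1$.

Put $R=\O/\fm^2$, and let $\cF_0\subset A\otimes_WR$ come from the universal deformation over $R$. The line $\bigwedge^2\cF_0$ defines a $W$-morphism
\[
\spec R\to\P\bigl(\textstyle\bigwedge^2A\bigr).
\]
By (F2) it is injective on $k[t]/(t^2)$-valued points. As $R$ is artinian local with residue field $k$, it is a closed immersion.

For $f\in E_x$ the endomorphism $\Pi f$ lifts to $R$, so it maps $\cF_0$ into $\cF_1$. Hence $b_f(a,a')=\psi(a,\Pi fa')=0$ for $a,a'\in\cF_0$. In other words, the linear forms $\Lambda_x\subset\Alt(A)$ on $\bigwedge^2A$ vanish on $\bigwedge^2\cF_0$. So $\spec R$ embeds in $\Proj\Sym_WC_x$, which is a projective space over $k$ of dimension at most $d(x)$. This proves \eqref{emb}.
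\end{proof}

\subsection{Proof of the local results}

\begin{proof}[Proof of Theorem \ref{T1}]
Assertion (ii) follows from Lemma \ref{symm} and Propositions \ref{iso} and \ref{reduced}. For (i), if $y\le x$ then $E_x\subset E_y$, so $\M_{G,y}\subset\M_{G,x}$. Conversely, assume this inclusion. Only finitely many elements of $\VE$ lie below $y$, and their cycles have smaller dimension. So $\BT_{G,y}^{(0)}$ is open and dense in $\M_{G,y}^{(0)}$. For a $k$-point $A$ of it, Corollary \ref{strat} gives $y=x(A)\le x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i): On a quasi-compact open subset of $\M_G^{(0),\red}$, both $p^r\rho$ and $p^r\rho^{-1}$ are isogenies for some $r$. The lattices $A$ occurring there lie between two fixed lattices, so only finitely many vertices are incident with them. Thus the family of cycles is locally finite, and the decompositions in (i) may be checked on $k$-points. There they follow from Corollary \ref{strat}. The closures were found in the previous proof.

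The distinct irreducible surfaces $\M_{G,x}^{(0)}$, $x\in\Vhs$, cover $\M_G^{(0),\red}$, so they are its components. The cycles of two adjacent vertices of $\B$ meet, and $\B$ is connected. Hence $\M_G^{(0),\red}$ is connected.

(ii): By Proposition \ref{iso} and Lemma \ref{symm}, the stratum is a point, $\P^1_k\setminus\P^1(\Fp)$, or $Y^\circ$. The first two are the Coxeter varieties for $\GSp_0=\mathbb G_m$ and $\GSp_2=\GL_2$. For the third, use Lemma \ref{cox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Both rings in Theorem \ref{sing} are regular and flat over $W$, and only the first is formally smooth. The second occurs exactly when $\tau A=A$. By Corollary \ref{strat} this means $x(A)\in\Vns$. These points form a closed discrete subset, by local finiteness.
\end{proof}

\begin{cor}\label{count}
Each non-smooth point of $\M_G^{(0)}$ lies on exactly $2(p+1)$ components of $\M_G^{(0),\red}$, and each component contains exactly $\nu$ such points. A component meets $\nu$ other components in a special line and $p\nu$ others in one special point. It is disjoint from the rest.
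\end{cor}

\begin{proof}
The first sentence follows from the description of $H(x)$ in Section \ref{bldg} and from Proposition \ref{iso}. Let $A$ be incident with two hyperspecial vertices $T_1\ne T_2$. If their types differ, they span an edge, and their cycles meet in the cycle of that edge. There are $\nu$ such edges at $T_1$. If their types agree, then $A$ is $T_1\cap T_2$ (type $0$) or $T_1+T_2$ (type $4$), so it is unique and $\tau$-stable. Each of the $\nu$ non-special vertices below $T_1$ lies below $p$ further vertices of the same type as $T_1$.
\end{proof}

\section{Application to Shimura varieties}\label{s6}

In this section we use the notation of Section \ref{global}.

\subsection{Uniformization of the supersingular locus}

To uniformize we need one supersingular point. A point with complex multiplication provides it; see \cite{txy} for a more general non-emptiness result.

\begin{lem}\label{nonempty}
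The scheme $\sS_K^{\si}$ is non-empty.
\end{lem}

\begin{proof}
The $\bD$-linear map $j(a_1,a_2)=(a_2\Delta,-a_1\Delta)$ of $\bV$ satisfies $j^2=-\delta$. The form $\langle a,jb\rangle=-\trd(a_1^*b_1+a_2^*b_2)$ is symmetric and definite. So for one of the complex structures $\pm j/\sqrt\delta$, the torus $(\bV\otimes\R)/O_{\bD}^2$ is an abelian fourfold polarized by $\langle\,,\,\rangle$. It carries an $O_{\bD}$-action and a level structure, and \eqref{kott} is automatic in characteristic $0$.

A $\Q(j)$-basis of $\bV$ shows that this fourfold is isogenous to the fourth power of an elliptic curve with complex multiplication by $\Q(\sqrt{-\delta})$. Hence, with its structures, it is defined over a number field and has potentially good reduction. The structures extend to the abelian scheme at a place over $p$, and \eqref{kott} persists by flatness. Since $p$ ramifies in $\Q(\sqrt{-\delta})$, the reduction is supersingular by Deuring's criterion \cite[Chapter 13, \S 4]{lan}.
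\end{proof}

Take for $\X_0$ the $p$-divisible group of a supersingular point. Let $I$ be the $\Q$-group of $\bD$-linear self-quasi-isogenies of the abelian variety which preserve the polarization up to a scalar. Then $I(\Qp)=J$, $I(\A_f^p)\cong\bG(\A_f^p)$, and $I(\R)$ is compact modulo scalars. The supersingular locus is the basic locus, because the center of $\bG$ consists of scalars. Also $\bG$ satisfies the Hasse principle \cite[\S 7]{kot}. So \cite[Theorem 6.30]{rz} identifies the completion of $\sS_{K,W}$ along $\sS_K^{\si}$ with
\[
I(\Q)\backslash\bigl(\M_G\times\bG(\A_f^p)/K^p\bigr).
\]
This is a finite disjoint union of quotients $\Gamma\backslash\M_G^{(0)}$, where each $\Gamma$ is conjugate in $J$ to a group $I(\Q)\cap(J^0\times gK^pg^{-1})$.

The similitude factor of an element of such a group is a positive rational number and a unit at every prime, hence $1$. By compactness at infinity, $\Gamma$ is discrete in $J^0$. It is torsion-free because $m\ge3$. As stabilizers in $J^0$ are compact, $\Gamma$ acts freely on $\VE$, and so on points by Corollary \ref{strat}. The quotient map
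\[
\pi\colon\M_G^{(0),\red}\to\Gamma\backslash\M_G^{(0),\red}\subset\sS_K^{\si}
\]
is therefore \'etale and surjective, and its fibers on $k$-points are the $\Gamma$-orbits.

\subsection{Proof of the global result}

\begin{proof}[Proof of Theorem \ref{T4}]
(i): By the Serre--Tate theorem, the complete local rings of $\sS_{K,W}$ at $k$-points are those of Theorem \ref{sing}. As the generic fiber is smooth, this gives regularity, flatness and the dimension. It also shows that the non-smooth points are isolated, hence finite in number. At such a point $\tau A=A$, so $\sV M=\Pi M$ by \eqref{hodge}. Then $\sV^2M=pM$, and the point is supersingular.

(ii): Non-emptiness is Lemma \ref{nonempty}. For the rest we may work with one $\Gamma$. For $x\in\VE$, the restriction of $\pi$ to $\M_{G,x}^{(0)}$ is proper and unramified, hence finite. Its reduced image $Z_x$ is irreducible of dimension $d(x)$. It is proper and quasi-projective, hence projective.

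If $A\in\BT_{G,x}^{(0)}(k)$ and $\gamma A\in\M_{G,x}^{(0)}(k)$ with $\gamma\in\Gamma$, then $\gamma x\le x$. This forces $\gamma x=x$ and $\gamma=1$. So the finite unramified map $\M_{G,x}^{(0)}\to Z_x$ has a fiber consisting of one point, and is therefore birational. The surfaces $Z_x$ with $x\in\Vhs$ cover $\Gamma\backslash\M_G^{(0),\red}$, so they are its components. By Corollary \ref{strat}, $Z_x=Z_y$ only if $y\in\Gamma x$.

(iii)--(v): The non-smooth points are the images of those of $\M_G^{(0)}$, and for $x,y\in\Vhs$ we have
\begin{equation}\label{inter}
Z_x\cap Z_y=\bigcup_{\gamma\in\Gamma}\pi\bigl(\M_{G,x}^{(0)}\cap\M_{G,\gamma y}^{(0)}\bigr).
\end{equation}
The image of a special line is a rational curve by the proof of (ii). The three assertions now follow from Corollary \ref{count}.

(vi): Call two hyperspecial vertices, possibly equal, \emph{neighbors} if their cycles meet. Call $\gamma\in\Gamma\setminus\{1\}$ \emph{bad} if, for some $x$, it carries a neighbor of $x$ to a neighbor of $x$. Each vertex has finitely many neighbors, and $\Gamma$ acts freely on $\Vhs$ with finitely many orbits. So the bad elements form finitely many conjugacy classes in each of the finitely many groups $\Gamma$. Since $I(\Q)$ injects into $\bG(\A_f^p)$, they all disappear when $K^p$ is replaced by a small enough open normal subgroup, or by any open subgroup of that one.

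In the absence of bad elements, $\pi$ is injective on each $\M_{G,x}^{(0)}(k)$, so it restricts to a closed immersion of $\M_{G,x}^{(0)}$. Moreover \eqref{inter} has at most one non-empty term, and distinct neighbors of $x$ give distinct components. We conclude by Corollary \ref{count}.
\end{proof}

\begin{rem}\label{large}
The condition on $K^p$ in (vi) cannot be dropped. Let $p>3$ with $p\equiv3\bmod8$. Take $e=-1$, $\delta=p$, $O_{\bD}=\Z[\varepsilon,\Delta]$, and the principal level $3$. Then $\bD$ has discriminant $2p$, so $I$ is the similitude group of the definite hermitian plane over the quaternion algebra of discriminant $2$. This group does not depend on $p$.

The components of $\sS_K^{\si}$ are indexed by two double coset spaces $I(\Q)\backslash I(\A_f)/C$, one for each $J^0$-orbit in $\Vhs$. Here $C$ is hyperspecial at all primes $\ge5$, and up to conjugacy its factors at $2$ and $3$ do not depend on $p$. So the number of components is bounded as $p$ grows. On the other hand, the $\nu$ special lines of a component have distinct images under $\pi$, because $\Gamma$ preserves types and acts freely on vertices. Each image lies on a second component. For large $p$, some two components therefore share more than one curve.
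\end{rem}

\end{document}
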